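# Sharp Bounds for Hyperbolic Components of Quadratic and Bicritical Rational Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a quadratic rational map, or more generally a bicritical map of degree $d$, with two distinct nonrepelling cycles of periods $2\le m\le n$. We show that every fixed point of $f$ has eigenvalue of modulus at most $C_dn^2$. For all large $n$ and every $m$ between $2$ and $n$, this order is attained by hyperbolic maps. The upper bound also holds when either cycle, or both, is replaced by a finite critical orbit of at most $n$ points.

## 1. Introduction

A rational map is *hyperbolic* if attracting cycles absorb all of its critical orbits. A basic problem is to decide how far the components of the hyperbolic locus extend in moduli space. Epstein [E1] proved that a component of quadratic maps with two attracting cycles is bounded exactly when both periods exceed $1$. Nie and Pilgrim [NP] extended the boundedness statement to *bicritical* maps, those of degree $d\ge2$ with exactly two critical points. In the full moduli space of degree $d$, Dudko and Luo [DL] proved boundedness for components with $2d-2$ attracting cycles and Sierpiński carpet Julia set.

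These theorems concern fixed periods or a fixed component, and they give no rate as the periods grow. Here we find the exact order of growth for bicritical maps.

Let $\Lambda(f)$ be the largest modulus of an eigenvalue of $f$ at a fixed point. In degree $2$, a subset of moduli space is bounded if and only if $\Lambda$ is bounded on it [M1]. Let $\Lambda_d(m,n)$ be the supremum of $\Lambda$ over bicritical maps of degree $d$ with distinct nonrepelling cycles of periods $m$ and $n$. We prove that
$$
C_d^{-1}n^2\ \le\ \Lambda_d(m,n)\ \le\ C_d\,n^2\qquad(2\le m\le n).
$$
The upper bound (Theorem 1) holds for all $n$, and the lower bound (Theorem 3) for $n\ge n_0(d)$. Theorem 2 extends the upper bound to maps with finite critical orbits. In particular, it covers all postcritically finite bicritical maps. The proofs do not use the boundedness theorems of [E1] and [NP], and they recover them.

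The arguments of [E1] and [NP] pass to a rescaling limit of a fixed iterate and apply the Fatou–Shishikura inequality there. When the periods tend to infinity, the cycles need not survive in that limit. We work instead with the degenerating map itself.

In Section 2 we use the two cycles to build an invariant quadratic differential with $O(n)$ poles. This follows Epstein's proof of the Fatou–Shishikura inequality [E2], which extends Thurston's contraction principle [DH]. Levin [L] uses similar mass estimates at repelling cycles. In Section 3 we write a map with large $\Lambda$ as a near-rotation of a cylinder, disturbed mainly in a disc of small radius $\delta$.

Section 4 contains the main step, the inequality $\delta\ge c/n$. If it fails, then either the differential is almost invariant under a translation too short for its degree, or the rotation is so close to rational that the short cycles can be analyzed directly. We deduce the upper bounds in Section 5 and construct the extremal examples in Section 6.

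Throughout, $d$ is fixed. Unless stated otherwise, the positive constants $c,C$ and those implicit in $O(\cdot)$ depend only on $d$.

## 2. Local Invariants and Differentials

We use three standard facts from [M2].

- A fixed point of eigenvalue $\rho\ne1$ has holomorphic index $1/(1-\rho)$, and the indices of a rational map sum to $1$.
- The sum of the indices in a disc varies continuously with the map, as long as no fixed point lies on the boundary.
- If the eigenvalue is a primitive $n$-th root of unity, the point has multiplicity $\ell n+1$ as a fixed point of $f^n$, for some $\ell\ge1$, and it attracts at least $\ell$ critical points with infinite orbit.

Call a bicritical map **$n$-constrained** if, for some $k\in\{0,1,2\}$, it has

- $k$ distinct cycles with periods in $[2,n]$ and eigenvalues satisfying $0<|\rho|\le1$, and
- $2-k$ distinct critical points $\chi$ whose orbits $\{\chi,f(\chi),\dots\}$ have at most $n$ points each.

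A superattracting cycle contains a critical point. Hence any bicritical map with two nonrepelling cycles of periods in $[2,n]$ is $n$-constrained.

Let $Q$ be a meromorphic quadratic differential on the sphere. If $Q=(A_0z^{-2}+O(z^{-1}))\,dz^2$ in a coordinate centered at $x$, then $\operatorname{Res}(Q,x)=A_0$ does not depend on the coordinate. The area form $|Q|$ is integrable near $x$ exactly when $Q$ has at most a simple pole there. The pushforwards $f_*Q$ and $f_*|Q|$ are obtained by summing over inverse branches, so $|f_*Q|\le f_*|Q|$.

**Lemma 1.** *Let $f$ be $n$-constrained, and let $x$ be a fixed point with eigenvalue $\alpha\neq0$. Then $|\alpha|>1$. There is a meromorphic quadratic differential $Q\ne0$ with $f_*Q=Q$ such that:*

1. *$Q$ has at most $4n+2$ poles, counted with order. It has at most a double pole at $x$ and at most simple poles at the other fixed points.*
2. *For every $q\ge1$,*
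$$\int_{\widehat{\mathbb C}}\big(f^q_*|Q|-|Q|\big)\le 2\pi q\,|\operatorname{Res}(Q,x)|\log|\alpha|.\tag{1}$$
3. *If $|\alpha|^{4n}<d$, then $\operatorname{Res}(Q,x)\ne0$.*

**Proof.** Let $B$ consist of $x$ and the $k$ given cycles. Let $A$ be the union of $B$ with the given critical orbits. Then $f(A)\subset A$ and $3\le|A|\le2n+1$.

Consider the differentials that are holomorphic off $A$, have at most simple poles on $A\setminus B$, and have at most double poles on $B$, with residue constant along each of its $k+1$ cycles. They form a vector space of dimension $|A|-3+(k+1)$.

The map $f$ permutes $B$ and is locally injective there. So for $Q$ in this space, $Q-f_*Q$ has at most simple poles. They lie in the union of $A$ and the critical values, a set of at most $|A|+k$ points. The linear map $Q\mapsto Q-f_*Q$ therefore has rank at most $|A|+k-3$. Choose $Q\ne0$ in its kernel. It satisfies the first assertion.

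Let $W$ be the complement of coordinate discs of radius $\varepsilon$ around the points of $B$. Then
$$\int_W\big(f^q_*|Q|-|Q|\big)=\int_{f^{-q}(W)}|Q|-\int_W|Q|.$$
Near $y\in B$, the complement of $f^{-q}(W)$ is asymptotic to a disc of radius $\varepsilon/|(f^q)'(y)|$. Its other components shrink to points where $|Q|$ is integrable. Letting $\varepsilon\to0$ shows that the left side of (1) equals
$$2\pi q\sum|\operatorname{Res}(Q,\cdot)|\log|\rho|,$$
summed over the cycles in $B$. The $k$ nonrepelling cycles contribute nonpositive terms, which proves (1).

Suppose that $|\alpha|\le1$ or $\operatorname{Res}(Q,x)=0$. Then (1) gives $f_*|Q|=|Q|=|f_*Q|$, so each inverse branch contributes a nonnegative multiple of $Q$. The meromorphic function $Q/f^*Q$ is thus real, hence constant. Since $f_*f^*Q=d\cdot Q$, we get $f^*Q=d\cdot Q$.

If $Q$ has order $j$ at $x$, comparing leading terms gives $\alpha^{j+2}=d$. As $Q$ has four more poles than zeros, $0\le j+2\le4n$. Hence $|\alpha|^{4n}\ge d$. This excludes $|\alpha|\le1$ and proves the third assertion. $\Box$

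## 3. Normal Forms

Our model map is
$$N(\zeta)=d\,\frac{(\zeta+1)^d+(\zeta-1)^d}{(\zeta+1)^d-(\zeta-1)^d}=\zeta+\sum_{j=1}^{d-1}\frac{a_j}{\zeta-\omega_j},$$
where $\omega_j=-i\cot(\pi j/d)$ and $a_j=1-\omega_j^2>0$. Put $a=\sum a_j$. The critical points of $N$ are $\pm1$, and $N(1)=d$. For $d=2$ we have $N(\zeta)=\zeta+1/\zeta$, and the maps $N+T$ are the rescaling limits of [E1].

Because the $\omega_j$ are purely imaginary,
$$\operatorname{Re}N(\zeta)=\Big(1+\sum_j\frac{a_j}{|\zeta-\omega_j|^2}\Big)\operatorname{Re}\zeta.\tag{2}$$
Moreover, for all sufficiently small $\kappa>0$,
$$|N'(\zeta)|>1\quad\text{whenever }|\operatorname{Re}\zeta|\le2\kappa.\tag{3}$$
Indeed, $|N'|$ is large within $4\kappa$ of any $\omega_j$. At the remaining points of the strip, every $(\zeta-\omega_j)^2$ has negative real part, so $\operatorname{Re}N'>1$.

A bicritical map with critical points $\pm1$ that fixes $\infty$ has the form $\lambda N+b$. Suppose it also fixes $\zeta=-1/t$. In the coordinate $z=1+t\zeta$ it becomes
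$$f_{\lambda,t}(z)=\lambda z\,(1+E(z)),\qquad E(z)=t^2\sum_j\frac{a_j}{z_j(z-z_j)},\qquad z_j=1+t\omega_j.$$
Equivalently,
$$f_{\lambda,t}(1+t\zeta)=\lambda\big(1+tN(\zeta)+\gamma_t\big),\qquad \gamma_t=t^2\sum_j a_j/z_j.\tag{4}$$
The eigenvalue at $\infty$ is $1/\lambda$. The eigenvalue at $0$ is $\alpha=\lambda N'(1/t)$, which is $\lambda(1+O(t^2))$ for small $t$.

**Lemma 2.** *A bicritical map $f$ whose fixed points are all repelling is conjugate to some $\lambda N+b$ with*
$$\frac1{d+2}\le|\lambda|<1,\qquad \Lambda(f)\le C(1+|b|^2).$$
*If $b\ne0$, it is also conjugate to $f_{\lambda,t}$ for some $0<|t|\le2d/|b|$.*

**Proof.** By the index formula, one of the $d+1$ eigenvalues satisfies $|1-\rho|\le d+1$. Put that fixed point at $\infty$ and the critical points at $\pm1$.

Consider a finite fixed point $\zeta$. If it is at distance at least $1$ from all the $\omega_j$, then $|N'(\zeta)|\le C$. Otherwise $\zeta$ is bounded, so $|N(\zeta)|=|\zeta-b|/|\lambda|\le C(1+|b|)$, and $|N'(\zeta)|\le C(1+|N(\zeta)|^2)$. This bounds $\Lambda(f)$.

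Clearing denominators and using $\sum\omega_j=0$, we see that the $d$ finite fixed points sum to $b/(1-\lambda)$. One of them therefore has modulus at least $|b|/2d$. Call it $-1/t$. $\Box$

Now let $f=f_{\lambda,t}$ with $t$ small and with $0,\infty$ repelling. Write
$$\lambda=|\lambda|e^{2\pi i\theta},\qquad\tau=\frac{t}{2\pi i},\qquad\delta=|\tau|.$$
Since $|\lambda|<1<|\alpha|$, both $\log|\lambda|$ and $\log|\alpha|$ are $O(\delta^2)$.

We use the coordinate $z=e^{2\pi iw}$ on the cylinder $\mathbb C/\mathbb Z$, and write $f(w)$ and $f'(w)$ for the map and its derivative in this coordinate. Let $\|w\|=\operatorname{dist}(w,\mathbb Z)$. A point $w=\tau\xi$ is **polar** if $|\xi-\omega_j|<\kappa$ for some $j$. We fix $\kappa<1/4$, depending only on $d$, small enough for (3) and for part (c) below.

**Lemma 3.** *The following hold when $\delta$ is small.*

*(a) For $\|w\|\ge C\delta$ we have $f(w)=w+\theta+P(w)$, where $P$ is holomorphic and $1$-periodic, and*
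$$|P|\le C\delta^2(1+\|w\|^{-1}),\qquad|P'|\le C\delta^2\|w\|^{-2},\qquad|P''|\le C\delta^2\|w\|^{-3}.$$

*(b) If $w=\tau\xi$ is not polar and $|w|\le1/100$, then*
$$f(w)=\theta+\tau N(\xi)+O(\delta^2),\qquad f'(w)=N'(\xi)+O(\delta).$$

*(c) If $w$ is polar and $f(w)$ lies in the cylinder, then $|f'(w)|\ge3$.*

**Proof.** Wherever $|E|<1/2$, put $2\pi iP=\log|\lambda|+\log(1+E)$. In the region of (a),
$$|E|\le \frac{C\delta^2}{|z-1|},\qquad|zE'|\le\frac{C\delta^2|z|}{|z-1|^2}=\frac{C\delta^2}{4|\sin\pi w|^2}.$$
These give the first two bounds, and Cauchy's estimate gives the third.

For (b), write $z=e^{t\xi}=1+t\zeta$, so that $\zeta=\xi+O(\delta|\xi|^2)$. Suppose $|w|\le1/50$ and all $|\xi-\omega_j|\ge\kappa/2$. Then $|\xi-\omega_j|$ and $|\zeta-\omega_j|$ are both at least $c(1+|\xi|)$. Hence
$$E=t\sum_j\frac{a_j}{z_j(\zeta-\omega_j)}=t\,(N(\xi)-\xi)+O(\delta^2).$$
In particular $E=O(\delta)$, and the formula for $f(w)$ follows. Cauchy's estimate on discs of radius $\kappa\delta/2$ gives the formula for $f'(w)$.

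For (c), equation (4) gives
$$f'(w)=\frac{zN'(\zeta)}{1+tN(\zeta)+\gamma_t}.$$
Here $\zeta$ is within $2\kappa$ of a pole, where $|N'|\ge c|N|^2$ and $|N|\ge c/\kappa$. Thus $|f'(w)|\ge c/\kappa$, with $c$ independent of $\kappa$. $\Box$

## 4. Limit Dynamics

This section proves the following estimate.

**Proposition 1.** *There is $c>0$ such that $|t|\ge c/n$ whenever $f_{\lambda,t}$ is $n$-constrained.*

By Lemma 1, the fixed points $0$ and $\infty$ of such a map are repelling when $t$ is small. Suppose the proposition fails. Then there is a sequence of $n$-constrained maps $f=f_{\lambda,t}$, with $n$ allowed to vary, along which
$$n\delta\to0.$$
We suppress the sequence index. All assertions below concern sufficiently late terms, and pointwise estimates are uniform in $w$.

Put $M=\sqrt{n/\delta}$, which tends to infinity. By Minkowski's convex body theorem, there are coprime integers $p$ and $q\ge1$ such that $s=q\theta-p$ satisfies $q/M+M|s|\le\sqrt2$. Consequently
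$$q\delta\to0,\qquad n|s|\to0,\qquad q|s|\le\tfrac12.\tag{5}$$
The last inequality gives $\|k\theta\|\ge1/(2q)$ for $0<k<q$.

We first replace $f$ near $w=0$ by a translation. Let $r$ satisfy
$$0<r\le\frac1{100q},\qquad\eta:=\frac{\delta^2}{r^2}\to0,$$
and put $D_r=\{\|w\|\le r\}$. Choose a smooth cutoff $\chi$ on the cylinder, equal to $0$ on $D_{r/2}$ and to $1$ off $D_{3r/4}$, with $i$-th derivatives $O(r^{-i})$ for $i\le2$. Define
$$g(w)=g_r(w)=w+\theta+\chi(w)P(w).$$
By Lemma 3,
$$|\chi P|\le \frac{C\delta^2}{r},\qquad |D^i(\chi P)|\le\frac{C\delta^2}{(r+\|w\|)^{i+1}}\quad(i=1,2),\tag{6}$$
where $D^i$ denotes the real $i$-th derivative. So $g$ is an orientation-preserving diffeomorphism of the plane and of the cylinder. It agrees with $f$ off $D_{3r/4}$. Set
$$G=g^q-p,\qquad X=G-\mathrm{id},\qquad Z=\bigcup_{0\le j<q}g^{-j}(D_r).$$
Off $Z$, the map $G$ is holomorphic and represents $f^q$.

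**Lemma 4.** *The following estimates hold.*

*(a) $Dg^j=I+O(\eta)$ and $X(g^jw)=X(w)(1+O(\eta))$ for $0\le j\le q$.*

*(b) $\|\operatorname{Re}(g^j(w)-w)\|\ge1/(4q)$ for $0<j<q$.*

*(c) $|X-s|\le C\eta(|s|+r)$ everywhere. The limits of $X$ at the two ends are $s+O(q\delta^2)$.*

*(d) $\int_{\mathbb C/\mathbb Z}|D^2X|\le Cq\delta^2/r=o(1)$.*

**Proof.** For $1\le k\le q$, let $p_k$ be an integer nearest to $k\theta$. Put $s_k=k\theta-p_k$ and $X_k=g^k-\mathrm{id}-p_k$. We prove by induction that
$$|X_k-s_k|\le C\eta(|s_k|+r).\tag{7}$$

Assume (7) for all indices less than $k$. Since $\eta\to0$, this gives (b) for $0<j<k$. The real parts of $w,g(w),\dots,g^{k-1}(w)$ are therefore $1/(4q)$-separated modulo $1$, and
$$\sum_{j<k}\frac{\delta^2}{(r+\|g^jw\|)^2}\le C\delta^2(r^{-2}+q^2)\le C\eta.$$
By (6) and the chain rule, $Dg^j=I+O(\eta)$ for $j\le k$. Only the separation has been used, so the constants do not grow during the induction.

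Iterates of $g$ commute, whence
$$X_k(g^jw)=g^j(w+X_k(w))-g^j(w)=X_k(w)(1+O(\eta))\qquad(j\le k).$$
Also $X_k=X_k(0)+O(\eta r)$ on $D_r$. Together these give
$$|X_k-X_k(0)|\le C\eta(|X_k(0)|+r)\tag{8}$$
on $\bigcup_{j<k}g^{-j}(D_r)$. Off this set $X_k$ is holomorphic and bounded, so it extends holomorphically to both ends. By the maximum principle, (8) holds everywhere.

At the ends, $X_k=s_k+O(k\delta^2)$, and $k\delta^2\le\eta r$. Evaluating (8) there gives $|X_k(0)-s_k|\le C\eta(|s_k|+r)$, and (7) follows. This proves (a), (b) and (c).

Finally, the chain rule and (a) give $|D^2X(w)|\le C\sum_{j<q}|D^2g(g^jw)|$. Each $g^j$ has Jacobian $1+o(1)$, so by (6) each term has integral $O(\delta^2/r)$. $\Box$

After passing to a subsequence, the ratio $|s|/(q\delta^2)$ either tends to infinity or stays bounded. We exclude the first possibility using the invariant differential.

**Lemma 5.** *The ratio $|s|/(q\delta^2)$ cannot tend to infinity.*

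**Proof.** Put $h=|s|$ and suppose that $q\delta^2=o(h)$. Take
$$r=\max\Big(\frac{\delta}{\sqrt{qh}},\ \sqrt{\frac{\delta}{q}}\Big).$$
Then $qr\to0$, $\eta\to0$ and $\eta r=o(h)$. By Lemma 4,
$$X=s(1+o(1)),\qquad DG=I+o(1).$$
The set $Z$ is covered by $q$ closed round discs of radius $2r$. Let $\Omega$ be their complement in the cylinder.

On $\Omega$ define
$$J(w)=\frac{X(G(w))}{G'(w)X(w)}=1+o(1).$$
Taylor's formula gives
$$|J(w)-1|\le Ch\int_0^1|D^2X(w+\sigma X(w))|\,d\sigma.$$
Each map $\mathrm{id}+\sigma X$ is a diffeomorphism of the cylinder with Jacobian $1+o(1)$. Hence Lemma 4(d) yields
$$\int_\Omega|J-1|=o(h).\tag{9}$$

*The differential.* Apply Lemma 1 at $z=0$. Since $|\alpha|^{4n}\to1$, the residue there is nonzero. We may therefore normalize $Q=u(w)\,dw^2$ so that $u\to1$ as $\operatorname{Im}w\to+\infty$. As $Q$ has at most a simple pole at $z=\infty$, we have $u\to0$ as $\operatorname{Im}w\to-\infty$. As a function of $z$, $u$ is rational of degree $O(n)$.

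On $\Omega$ put
$$u_1=(u\circ G)(G')^2,\qquad\Delta=|u|+|u_1-u|-|u_1|\ \ge0.$$
At the point $G(w)$, let $Q_1$ be the term of $f^q_*Q=Q$ coming from the preimage $w$. Then $f^q_*|Q|\ge|Q_1|+|Q-Q_1|$. Pulling back by the injective map $G$ and using (1), we obtain
$$\int_\Omega\Delta\le Cq\delta^2=o(h).\tag{10}$$

*Almost invariance.* Let $\psi=3|s/X|^2=3+o(1)$ and $v=\min(|u|,\psi)$. Define $\varphi=\min(1,|u_1-u|)$ where $|u|\le1$, and $\varphi=0$ elsewhere. Since $\psi\ge2$, almost everywhere on $\Omega$ we have
$$
\begin{aligned}
(v\circ G)|G'|^2&=\min\big(|u_1|,\ \psi|J|^{-2}\big)\\
&\ge\min\big(|u|+|u_1-u|,\ \psi\big)-\Delta-C|J-1|\\
&\ge v+\varphi-\Delta-C|J-1|.
\end{aligned}
$$
Integrate over $\Omega_Y=\Omega\cap\{|\operatorname{Im}w|<Y\}$. Using $0\le v\le4$, (9) and (10), we get
$$\int_{\Omega_Y}\varphi\le4\operatorname{area}\big(G(\Omega_Y)\setminus\Omega_Y\big)+o(h).$$

The map $G$ moves points by at most $2h$. So the part of $G(\Omega_Y)$ inside the $q$ discs has area $O(qrh)=o(h)$. Since $s$ is real, the part outside $|\operatorname{Im}w|<Y$ has area $O(q\delta^2)=o(h)$ for large $Y$, by Lemma 4(c). Letting $Y\to\infty$ gives
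$$\int_\Omega\varphi=o(h).\tag{11}$$

*Choice of a vertical line.* Put $L=(nh)^{-1/2}$, which tends to infinity by (5). Discard those $x\in\mathbb R/\mathbb Z$ for which either

- the interval from $x$ to $x+1.1s$ meets the real projection of one of the $q$ discs, or
- $x$ is within $Lh$ of the real part of a point where $u\in\{0,1,\infty\}$.

By (5), the discarded set has measure at most
$$q(1.1h+4r)+O(nLh)\le0.55+o(1).$$
By (9) and (11), some remaining $x$ satisfies
$$\int_{\operatorname{Re}w=x}(\varphi+|J-1|)\,|dw|=o(h).\tag{12}$$

For $w$ on this line, the segment $[w,G(w)]$ lies in $\Omega$. Also $u$ omits $0,1,\infty$ on the disc of radius $Lh$ about $w$. By Montel's theorem, the spherical oscillation of $u$ on the concentric disc of radius $2h$ is $o(1)$, uniformly in $w$.

Let $w_*$ be the lowest point of the line at which $|u|=1/2$. Below $w_*$ we have $|u|\le1/2$ and $u_1-u=o(1)$, so $\varphi=|u_1-u|$ there. Integrating along straight segments, set
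$$\mathcal I(w)=\int_w^{G(w)}u(w')X(w')\,dw'.$$
This function is holomorphic near the line, and
$$\mathcal I'=(u\circ G)(X\circ G)G'-uX=X\,(u_1J-u).$$
Below $w_*$, therefore, $|\mathcal I'|\le Ch(\varphi+|J-1|)$. Since $\mathcal I\to0$ at the lower end, (12) gives $\mathcal I(w_*)=o(h^2)$.

On the other hand, the definition gives $\mathcal I(w_*)=s^2(u(w_*)+o(1))$, and $|u(w_*)|=1/2$. This is a contradiction. $\Box$

In the remaining case we describe the short orbits directly.

**Lemma 6.** *If $|s|/(q\delta^2)$ is bounded, then $f$ has at most one nonrepelling cycle of period in $[2,n]$, and each critical orbit has more than $n$ points.*

**Proof.** In this proof, constants may also depend on the bound for $|s|/(q\delta^2)$.

If $r$ is a fixed multiple of $1/q$, Lemma 4 gives $\eta=O(q^2\delta^2)$ and $X=O(q\delta^2)$. Note that $(n+q)\delta^2=o(1/q)$. Dividing $k$ by $q$ with remainder and using Lemma 4(b), we obtain for $1\le k\le n+q$:
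$$\|g^k(w)-w\|=O(k\delta^2)\ \text{ if }q\mid k,\qquad\|g^k(w)-w\|\ge\frac1{5q}\ \text{ otherwise}.\tag{13}$$

Take $r=1/(100q)$. A *visit* is a point $w=\tau\xi$ of an $f$-orbit with $|w|\le r$. Suppose the next visit $\tau\xi^+$ occurs after $k\le n+q$ steps.

If $w$ is not polar, Lemma 3(b) and (6) give $f(w)=g(w')$ with
$$w'=\tau N(\xi)+O(q\delta^2)=w+O(\delta).$$
Since $f^k(w)=g^k(w')$, (13) shows that
$$q\mid k,\qquad\xi^+=N(\xi)+O(k\delta).\tag{14}$$
It also shows that a nonpolar visit with $|w|\le r/2$ is followed by the next visit after exactly $q$ steps.

By Lemma 4(a), the $k-1$ steps between two visits have derivative of modulus $\exp O((k+q)q\delta^2)$. Combining this with Lemma 3 and (3), we find
$$|(f^k)'(w)|\ge
\begin{cases}
2&\text{if $w$ is polar},\\
|N'(\xi)|\,e^{-Ck\delta}&\text{if $w$ is not polar and }|\operatorname{Re}\xi|\le2\kappa.
\end{cases}\tag{15}$$

Choose a large constant $R>1+\max|\omega_j|$ and a small constant $c'\le1/400$, and put $r'=c'/q$. By (14), we can do this so that every visit with $|\xi|\ge R$ and $|w|\le2r'$ satisfies
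$$\Big|\xi^+-\xi-\frac a\xi\Big|\le\frac a{4|\xi|},\qquad|(\xi^+)^2-\xi^2-2a|\le a.\tag{16}$$
Here we use $k=q$ and $q\delta|\xi|\le2c'$.

*Cycles meeting $D_{r'}$.* We claim that such a cycle, if its period is at most $n$, is repelling and has $|\operatorname{Re}\xi|\le2\kappa$ at every visit.

First, it has a visit with $|\xi|<R$. Otherwise no visit is polar, and there are at most $n/q$ visits. Start from one in $D_{r'}$. By (16), $w^2$ changes by at most $3a\delta^2$ at each return while $|w|\le2r'$. Since $n\delta^2/q=o(r'^2)$, every visit satisfies $|w|\le2r'$. Then $\operatorname{Re}(\xi^2)$ increases at every return, which is impossible on a cycle.

By (2) and (14), every nonpolar visit satisfies
$$|\operatorname{Re}\xi^+|\ge\Big(1+\sum_j\frac{a_j}{|\xi-\omega_j|^2}\Big)|\operatorname{Re}\xi|-Ck\delta.\tag{17}$$
The errors sum to $O(n\delta)=o(1)$ around the cycle.

Suppose some visit is polar. Following any visit forward to a polar one gives $|\operatorname{Re}\xi|\le\kappa+o(1)$. By (15) and (3), the eigenvalue of the cycle has modulus at least $2-o(1)$.

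Suppose no visit is polar. Summing (17) around the cycle gives $\operatorname{Re}\xi=o(1)$ at a visit with $|\xi|<R$. Following the other visits forward to this one gives the same estimate for them. By (3) and compactness, $|N'(\xi)|\ge1+c$ at the visit with $|\xi|<R$. So (15) again shows that the cycle is repelling. This proves the claim.

*Critical orbits.* A critical point is a visit with $\xi=\pm1+O(\delta)$. At any nonpolar visit in $D_{r'}$, (14) gives $(\xi^+)^2=\xi^2+O(1)$. Together with (17), this shows inductively that the first $\lceil n/q\rceil$ returns occur at intervals of $q$ steps and satisfy
$$|w|^2\le C(n/q+1)\delta^2=o(r'^2),\qquad|\operatorname{Re}\xi|\ge1-o(1).$$
In particular, none of them is polar. If the orbit had at most $n$ points, the last of these returns would lie on a cycle of period at most $n$. This contradicts the claim, since $2\kappa<1/2$.

*Cycles avoiding $D_{r'}$.* Now form $g,G,X,Z$ with $r'$ in place of $r$. A cycle of period in $[2,n]$ that avoids $D_{r'}$ is a cycle of $g$ and avoids $Z$. By (13), its period is $lq$ for some $l$, and its points satisfy $G^l(w)=w$ in the plane.

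Since $l\eta=O(nq\delta^2)=o(1)$, Lemma 4(a) gives
$$0=\sum_{i<l}X(G^iw)=lX(w)(1+o(1)).$$
Thus the cycle has period $q$ and consists of $q$ zeros of $X$ outside $Z$.

By Lemma 4(b), $Z$ is a union of $q$ disjoint closed Jordan discs. On $\partial D_{r'}$ we have $X=\tau(\xi^+-\xi)$, which has winding number $-1$ by (16). By Lemma 4(a), the winding number is also $-1$ around each of the other discs. The argument principle now shows that $X$ has exactly $q$ zeros outside $Z$, counting any at the two ends. So there is at most one such cycle. $\Box$

**Proof of Proposition 1.** Lemma 5 excludes the first alternative. In the second, Lemma 6 shows that $f$ is not $n$-constrained. Hence no sequence with $n\delta\to0$ exists. $\Box$

## 5. Precompactness

Our main upper bound is the following.

**Theorem 1.** *For each $d\ge2$ there is a constant $C_d$ with the following property. If a bicritical map $f$ of degree $d$ has two distinct nonrepelling cycles of periods $2\le m\le n$, then*
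$$\Lambda(f)\le C_d\,n^2.$$

Such a map is $n$-constrained, so Theorem 1 is a special case of the next statement.

**Theorem 2.** *Every $n$-constrained bicritical map $f$ of degree $d$ satisfies $\Lambda(f)\le C_dn^2$. It is conjugate either to a polynomial $z^d+b$ with $|b|\le2$, or to*
$$\lambda N+b\qquad\text{with}\quad\frac1{d+2}\le|\lambda|\le1,\quad|b|\le C_d\,n.$$
*In particular, the $n$-constrained maps form a precompact subset of moduli space.*

**Proof.** Suppose first that $f$ has a superattracting fixed point. Then it is conjugate to some $z^d+b$. Since $f$ is $n$-constrained, either $0$ has finite orbit or there is a nonrepelling cycle in $\mathbb C$. If $0$ escaped to infinity, every cycle in $\mathbb C$ would be repelling. So the orbit of $0$ is bounded. Hence $|b|\le2$ and $\Lambda(f)\le C$.

Otherwise all fixed points are repelling, by Lemma 1. Take the normal form of Lemma 2. If $b\ne0$, Proposition 1 gives $c/n\le|t|\le2d/|b|$. Thus $|b|\le Cn$, and $\Lambda(f)\le C(1+|b|^2)\le Cn^2$. $\Box$

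Theorem 2 applies to every postcritically finite bicritical map. If the postcritical set has $n$ points, the map is $(n+1)$-constrained, and so $\Lambda(f)=O(n^2)$. This includes the centers of components in which both critical points are attracted to one cycle. For those components we obtain no bound on the whole component, and some of them are known to be unbounded; see [E1].

## 6. Sharpness

The order $n^2$ is attained whatever the smaller period may be.

**Theorem 3.** *For each $d\ge2$ there are $c_d>0$ and $n_0$ with the following property. For every $n\ge n_0$ and every $m\ge2$, there is a hyperbolic bicritical map $f$ of degree $d$ with distinct attracting cycles of exact periods $m$ and $n$, and with*
$$\Lambda(f)\ge c_d\,n^2.$$

**Proof.** Choose $p$ coprime to $n$ by setting
$$p=\begin{cases}(n-1)/2& n\text{ odd},\\ n/2-1& n\equiv0\pmod4,\\ n/2-2& n\equiv2\pmod4.\end{cases}$$
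Then $\alpha=e^{2\pi ip/n}$ tends to $-1$, and $|\alpha^2-1|$ is comparable to $1/n$.

Put $T_0=1-d$ if $m=2$, and $T_0=\omega_1-d$ if $m\ge3$. For $|T-T_0|\le1/2$, consider $f=f_{\lambda,t}$ with
$$t=\frac{\alpha^2-1}{T},\qquad\lambda=\frac{\alpha}{N'(1/t)}.$$
Here $|t|$ is comparable to $1/n$, and $f$ has eigenvalue $\alpha$ at $0$.

We first make the critical point $z_*=1+t$ periodic. By (4), $f(z_*)=\alpha(1+td)+O(t^2)$. This point is near $-1$, where $f(z)=\alpha z+O(t^2)$. Therefore
$$f^2(z_*)=1+t\big(T+d+O(1/n)\big).\tag{18}$$

Let $B=\{|z-1|\le1/2\}$. For $z\in B$, the quantity $(z/\lambda-1-\gamma_t)/t$ has modulus at least $1/|t|$. Inverting $N$ near its simple pole $\omega_1$ in (4) gives an inverse branch $H:B\to B$ of $f$. It depends holomorphically on $T$ and satisfies
$$H(z)=1+t\big(\omega_1+O(1/n)\big).\tag{19}$$
By (18) and (19),
$$\frac{f^2(z_*)-H^{m-2}(z_*)}{t}=T-T_0+O(1/n),$$
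uniformly in $m\ge2$. Rouché's theorem provides a zero $T$ for all $n\ge n_0$, with $n_0$ independent of $m$.

For this parameter, $f^m(z_*)=z_*$. The intermediate points of the orbit are $f(z_*)$, which is near $-1$, and $m-2$ points of the form (19). None equals $z_*$, so the period is exactly $m$.

The map $H$ has a fixed point $1+t\zeta\in B$. Here $\zeta$ is close to $\omega_1$ and $|N(\zeta)|\ge1/|t|$. Its eigenvalue under $f$ therefore satisfies
$$|\lambda N'(\zeta)|\ge c|N(\zeta)|^2\ge cn^2.$$

It remains to create the attracting $n$-cycle. At most one critical point has infinite orbit, so $0$ has multiplicity exactly $n+1$ as a fixed point of $f^n$. Replace $\lambda$ by $\lambda e^\sigma$ with $\sigma>0$ small. Then $0$ becomes a simple fixed point of $f^n$, and $n$ further fixed points, counted with multiplicity, split off from it.

Since $\alpha$ is a primitive $n$-th root of unity, these points have exact period $n$. They thus form one simple cycle, with some eigenvalue $\rho\ne1$. By continuity of the index,
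$$\frac1{1-e^{n\sigma}}+\frac n{1-\rho}$$
stays bounded as $\sigma\downarrow0$. Hence $\operatorname{Re}\frac1{1-\rho}\to+\infty$, which implies $|\rho|<1$.

For small $\sigma$, the superattracting $m$-cycle persists as a different attracting cycle, and the bound $\Lambda\ge cn^2$ persists after halving $c$. Each of the two cycles attracts a critical point, so the perturbed map is hyperbolic. $\Box$
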